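\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ms}{\mathbf{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Bad}{\mathcal{B}}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\pd}{\partial}
\newcommand{\res}{\llcorner}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\no}[1]{\lVert#1\rVert}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[The Hasse principle for min-max theory]{Integral and mod $v$ cycles have the same Morse theory asymptotically}
\author{Claude}
\date{Autonomous unpublished manuscript}
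\begin{document}
\begin{abstract}
Liu proved that area-minimizing cycles mod $v$ in a fixed integral homology class are integral currents once $v$ is large. He later conjectured that a similar Hasse principle governs Almgren--Pitts min-max theory.

We prove such a principle on every closed Riemannian manifold, in every dimension and codimension. For $v\ge CL$, reduction mod $v$ is a weak homotopy equivalence from the integral cycles of mass less than $L$ to the mod $v$ cycles of mass less than $L$. The mass bound is the same on both sides, and the linear threshold is optimal. Consequently the integral width of a homology class is the maximum of its widths modulo prime powers. An example shows that large primes alone do not determine it. The main tool is a deformation of arbitrary families of cycles that replaces the monotonicity formula.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
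By a cycle we mean a $d$-dimensional flat chain of finite mass and without boundary, with coefficients in $\Z$ or in $\Z/v\Z$.

The two kinds of cycles behave differently. Over $\Z$, area-minimizers are smooth away from a set of codimension two \cite{Al2}. Over $\Z/v\Z$, sheets of total multiplicity $v$ may end along a common junction, and the singular set can have codimension one \cite{DHMS}.

Building on work of Morgan \cite{Mo}, Liu \cite{L1} found that junctions disappear when the homology class is fixed and $v$ is large: the minimizers mod $v$ are then integral currents. In \cite{L2} he developed this into a Hasse principle, which recovers integral minimizers from the problems over the other coefficient rings. The abstract of the first arXiv version of \cite{L2} conjectures, informally, that the principle extends to other variational problems on chains. Almgren--Pitts min-max theory \cite{Al1,Pi} and mean curvature flow are among those named.

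Liu's argument uses the monotonicity formula to bound the density of a minimizer, and then uses regularity theory to exclude junctions. Neither step applies to a sweepout. Its slices are not stationary, and they can have junctions at all scales however large $v$ is. Young's theorem \cite{Yo} lifts each slice to an integral cycle, but it loses a constant factor in mass and gives no continuity in the parameter. To compare widths, one has to remove the junctions from all slices at once without raising the largest mass.

We show that this can be done.

\begin{defn}
Let $G$ be $\Z$ or $\Z/v\Z$, and let $\Zc(G)$ be the group of $d$-cycles in $M$ with the flat topology. A \emph{family below $L$} is a continuous map $\Phi$ from a compact polyhedron to $\Zc(G)$ with $\sup\ms(\Phi)<L$. We write $\Zc_L(G)$ for the direct limit of the compact sets $\{\ms\le L'\}$, $L'<L$. Continuous maps from compact polyhedra to $\Zc_L(G)$ are exactly the families below $L$.
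\end{defn}

\begin{thm}\label{main}
Assume
\begin{itemize}
\item $M$ is a closed smooth Riemannian manifold, orientable or not,
\item $d$ is an integer with $1\le d<\dim M$.
\end{itemize}
Then there is a constant $C_M$, depending only on $M$ and $d$, such that for every $L>0$ and every integer $v\ge\max\{2,C_ML\}$, reduction mod $v$
\[
\rho:\Zc_L(\Z)\longrightarrow\Zc_L(\Z/v\Z)
\]
is a weak homotopy equivalence.
\end{thm}

\begin{rem}
Thus every mod $v$ family below $L$ is homotopic below $L$ to the reduction of an integral family below $L$. The integral family is unique up to homotopy below $L$. The threshold does not depend on the number of parameters. The minimization problems of \cite{L1,L2} correspond to $\pi_0$.
\end{rem}

To state the consequence for widths, let $k\ge1$. Following Almgren, a family $\Phi:(S^k,*)\to(\Zc(G),0)$ of bounded mass sweeps out a class $[\Phi]\in H_{d+k}(M,G)$.

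\begin{defn}
The width of $\alpha\in H_{d+k}(M,G)$ is
\[
W_G(\alpha)=\inf\{\sup\ms(\Phi):[\Phi]=\alpha\}.
\]
For an integral class $\alpha$, we write $W_v(\alpha)$ for the width of its reduction mod $v$.
\end{defn}

\begin{thm}\label{width}
Let $M,d,C_M$ be as in Theorem \ref{main}, let $k\ge1$, and let $\alpha\in H_{d+k}(M,\Z)$.
\begin{enumerate}
\item If $v\ge C_MW_\Z(\alpha)$, then $W_v(\alpha)=\inf\{W_\Z(\alpha+v\beta):\beta\in H_{d+k}(M,\Z)\}$.
\item There is a prime power $q$ such that $W_v(\alpha)=W_\Z(\alpha)$ for all multiples $v$ of $q$ with $v\ge C_MW_\Z(\alpha)$. In particular,
\[
W_\Z(\alpha)=\max_{p\ \mathrm{prime},\ j\ge1}W_{p^j}(\alpha).
\]
\item As $p\to\infty$ through the primes, $W_p(\alpha)\to\inf_{n\ge1}W_\Z(n\alpha)$.
\item A class in $H_{d+k}(M,\Z/v\Z)$ that is not the reduction of an integral class has width at least $v/C_M$.
\end{enumerate}
\end{thm}

\begin{rem}
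Lemma \ref{interp} below approximates every family by one that is also continuous as a family of varifolds. So the widths do not change if one imposes that stronger continuity.
\end{rem}

The case of mean curvature flow is easier, and follows from two of our lemmas.

\begin{cor}\label{flow}
There is a constant $C_M'$ with the following property. Suppose
\begin{itemize}
\item $(\mu_t)_{t\ge0}$ is a $d$-dimensional Brakke flow in $M$, and $\mu_0(B_r(y))\le\Theta r^d$ for all $y\in M$ and $r>0$,
\item $v\ge C_M'\Theta$, and $(T_t)$ is a continuous path in $\Zc(\Z/v\Z)$ with $\no{T_t}\le\mu_t$.
\end{itemize}
Then $(T_t)$ is the reduction of a unique path of integral cycles with the same mass measures, and that path is continuous.
\end{cor}

Neither the linear threshold nor the divisibility condition can be dropped.

\begin{thm}\label{sharp}
\begin{enumerate}
\item If $M$ is connected and oriented and $L>vW_\Z([M])$, then $\rho:\Zc_L(\Z)\to\Zc_L(\Z/v\Z)$ is not a weak homotopy equivalence.
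\item Let $M=\mathbb{RP}^3\times S^4$, let $d\in\{1,2\}$, and let $\alpha$ generate $H_3(M,\Z)\cong\Z$. For every $R>0$ there is a smooth metric on $M$ in which $W_\Z(\alpha)>R\,W_v(\alpha)$ for all odd $v$.
\end{enumerate}
\end{thm}

\begin{rem}
We do not find the best constant $C_M$. We also do not treat the spherical Plateau problem, which appears in Liu's conjecture as well.
\end{rem}

\subsection{Sketch of proof}
As in \cite{L1}, the aim is to make the density small compared with $v$. There are three steps.
\begin{enumerate}
\item We flow the family by the vector fields from the monotonicity formula, centered at the balls where the density exceeds $CL$. This decreases mass at a rate proportional to the mass in those balls. So each slice must, at some time, have almost no mass in dense balls.
\item The flow can create new structure at smaller scales. But the field that treats all scales above $\de$ has Lipschitz constant only $O(\log\frac1\de)$. Hence the smallest relevant scale decays at most doubly exponentially, and we can keep ahead of it for any finite time.
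\item A slice with almost no mass in dense balls is close in mass to an integral cycle. This property survives the rest of the flow, and the integral cycle is nearly unique. So these cycles can be interpolated.
\end{enumerate}

Several ingredients come from elsewhere. The vector fields are variants of those in the monotonicity formula \cite{Al}. The logarithmic estimate is borrowed from the theory of the Euler equation \cite{Yu,BKM}. Comparing deformations at successive dyadic scales follows Young \cite{Yo}. Our interpolation lemmas belong to the line of \cite{Al1,Pi,MN} and use the localized families of Guth and Liokumovich \cite{GL}. We prove them in full because we need nearly sharp mass bounds without assuming that mass does not concentrate.

\section{Preliminaries and Lemmas}
\subsection{Manifolds and neighborhoods}
We embed $M$ isometrically in some $\R^N$. The open $r$-neighborhood of $E\subset\R^N$ is $B_r(E)$, and $\bar B_r(y)$ is a closed ball. The nearest point projection $\pi$ onto $M$ is $2$-Lipschitz on a fixed neighborhood of $M$. The volume of the unit $d$-ball is $\omega_d$.

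Constants $C,C_i,c_i$ depend only on the embedding and on $d$. Measures are finite Borel measures on $M$, with the weak topology.

\subsection{Integral currents and mod $v$ currents}
Our references are \cite[Chapter 4]{Fe} and \cite{Fl}. For either coefficient group, $\no{T}$ is the mass measure and $\F$ is the flat norm, computed with chains in $M$. Reduction $\rho$ increases neither. We use the following facts.
\begin{itemize}
\item Cycles are rectifiable, and those of mass at most $L$ form a compact set. Mass in an open set is lower semicontinuous.
\item A rectifiable current reduces to $0$ exactly when its multiplicity is divisible by $v$ almost everywhere.
\item A mod $v$ cycle $T$ has a \emph{representative}, that is, a rectifiable current $S^\circ$ with $\rho S^\circ=T$ and $\no{S^\circ}=\no{T}$.
\item The Almgren class $[\Phi]$ is invariant under homotopy and is additive. It commutes with reduction and with Lipschitz maps, and every homology class is of the form $[\Phi]$ \cite{Al1,Pi,GL}.
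\end{itemize}

A representative may have a boundary of infinite mass. The next lemma avoids this.

\begin{lem}\label{young}
Let $T$ be a mod $v$ cycle in $M$ with representative $S^\circ$, and let $\e>0$. There is an integral current $S$ in $M$ with $\rho S=T$ and $\ms(S-S^\circ)<\e$.
\end{lem}
\begin{proof}
By \cite[Corollary 1.5]{Yo}, every integral current mod $v$ in $\R^N$ is the reduction of an integral current. Apply this to $T$, restrict to a generic thin neighborhood of $M$, and project. This gives an integral current $\tilde T$ in $M$ with $\rho\tilde T=T$. Then $\tilde T-S^\circ=vR$ with $R$ rectifiable. Choose an integral current $R'$ in $M$ with $\ms(R-R')<\e/v$, and set $S=\tilde T-vR'$.
\end{proof}

\subsection{The deformation theorem}
Fix the cubical grid of side $s\le1$ in $\R^N$. For a closed cube $K$ of the grid, let $K^*$ be the union of the closed cubes meeting $K$. In each cell of positive dimension, choose a center independently and uniformly in the concentric cell of half the size.

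We use the Federer--Fleming construction \cite{FF}, \cite[4.2]{Fe} with one center per cell, as in \cite[Section 2]{Yo}. A $j$-chain is projected radially from the centers of the cells of dimension $N,\dots,j+1$ in turn. On each $j$-cell, its multiplicity is then replaced by the multiplicity at the center. Call the result $PZ$, and let $HZ$ be the chain traced by the projections.

Let $Z$ have compact support, finite mass and finite boundary mass. Then $PZ$ and $HZ$ are defined for almost every choice of centers, and the following hold.
\begin{itemize}
\item $P$ and $H$ are additive, $PZ$ is cellular, $P$ fixes cellular chains, and
\[
\pd PZ=P\pd Z,\qquad Z=PZ+\pd HZ+H\pd Z.
\]
\item $PZ\res K$ and $HZ\res K$ depend only on $Z\res K^*$ and on the centers in $K^*$.
\item The expectations satisfy
\begin{equation}\label{ff}
\E\no{PZ}(K)\le C\no{Z}(K^*),\qquad\E\no{HZ}(K)\le Cs\no{Z}(K^*).
\end{equation}
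\end{itemize}
The estimates (\ref{ff}) are the usual averaging step. Projection from a center $a$ has derivative at most $Cs/|z-a|$ at $z$, and $|z-a|^{-j}$ is integrable in $a$ over a cell of dimension greater than $j$.

We need to choose the centers by a local rule. This is done by the method of conditional expectations.

\begin{lem}\label{centers}
Attach to each cube $K$ at most four measurable functions $f\ge0$ of the centers in $K^*$, all but finitely many of them zero. With positive probability, $f\le C\,\E f$ for all these functions. Moreover, such centers can be chosen so that the center of a cell depends only on the functions attached to cubes within distance $Cs$.
\end{lem}
\begin{proof}
Color the cells with a bounded number of colors, so that no $K^*$ contains two cells of the same color. Fix the centers one color at a time. A given center affects at most $b=b(N)$ functions. By Markov's inequality, with probability at least $1/2$ it raises the conditional expectation of each of them by a factor of at most $2b$. Choose such a center by a fixed choice function.

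Cells of the same color affect different functions. So each round costs a factor $2b$ and extends the range of dependence by at most $Cs$.
\end{proof}

\begin{lem}\label{fill}
For all small $s>0$, one can assign to each cycle $D$ in $M$ with $\F(D)<s^{d+1}/C$ a chain $F(D)$ in $M$ such that
\begin{gather*}
\pd F(D)=D,\qquad\ms(F(D))\le Cs\,\ms(D),\\
\spt(F(D)-F(D'))\subset B_{Cs}(\spt(D-D')).
\end{gather*}
\end{lem}
\begin{proof}
Write $D=Q+\pd R$ with $\ms(Q)+\ms(R)\le2\F(D)$. Almost surely $PD=PQ+\pd PR$, so $\E\no{PD}(K)\le C\F(D)/s$.

Apply the local rule of Lemma \ref{centers} to the functions $\no{PD}(K)$ and $\no{HD}(K)$. We give them the value $+\infty$ when one of the integrals needed to define the projections in $K^*$ diverges. These functions depend only on $D\res K^*$. We obtain $\no{PD}(K)<s^d$ for all $K$, which forces $PD=0$. Set $F(D)=\pi_\#HD$.
\end{proof}

\subsection{Families of cycles}
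In this subsection $G$ is either coefficient group. The numbers $\de$ and the function $\theta$ below may depend on $G$.

\begin{lem}\label{cone}
Given $L,\eta>0$, there is $\de>0$ with the following property. Let $\mathcal S$ be a set of cycles of mass at most $L$, with flat diameter less than $\de$. Then there are an integer $q$ and sequences of cycles $T=T^0,T^1,\dots,T^q$, one for each $T\in\mathcal S$, such that
\begin{itemize}
\item $T^q$ does not depend on $T$,
\item $\ms(T^i)\le\ms(T)+\eta$ and $\F(T^i-T)\le\eta$,
\item $T^i-T^{i-1}$ is supported in a ball of radius $\eta$ that does not depend on $T$,
\item $\spt(T^i-T'^i)\subset B_\eta(\spt(T-T'))$ for all $T,T'\in\mathcal S$.
\end{itemize}
\end{lem}
\begin{proof}
By compactness, it is enough to treat a small neighborhood $\mathcal S$ of a fixed cycle $T_*$ in $\{\ms\le L\}$.

Let $r=\eta/C$ with $C$ large, and cover $M$ by balls $B_r(p_1),\dots,B_r(p_q)$. We may assume that $\no{T_*}$ charges no sphere centered at any $p_j$. Indeed, if a sphere about $p$ is charged, then $z-p$ is normal to $T_*$ for $z$ in a set of positive measure. By Fubini's theorem, this fails for almost every $p$.

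Consider all the sets $U_i=\bigcup_{j\le i}B_{t_j}(p_j)$ with $t_j\in[r,2r]$. The number $\no{T_*}(U_i)$ depends continuously on the radii, which range over a compact set. So by lower semicontinuity of mass, if $\mathcal S$ is small enough, then
\begin{equation}\label{lsc}
\no{T_*}(U_i)\le\no{T}(U_i)+\eta/2
\end{equation}
for all $T\in\mathcal S$ and all these sets.

Fix $s\le r$, to be chosen small, and shrink $\mathcal S$ so that $F=F(T-T_*)$ is defined. Let $m_j(t)=\no{F}(B_t(p_j))$. Choose $t_j\in(r,2r)$ such that $m_j'(t_j)$ exists and is at most $2m_j(2r)/r$, by a rule that depends only on $m_j|_{[r,2r]}$. Put
\[
T^i=T-\pd(F\res U_i).
\]
Slice $F$ by the function $\min_{j\le i}(|z-p_j|-t_j)$ at suitable levels increasing to $0$. In the limit we get
\[
T^i=T\res(M\setminus U_i)+T_*\res U_i+R_i,\qquad\ms(R_i)\le\sum_jm_j'(t_j)\le CqsL/r.
\]
Also $\F(T^i-T)\le\ms(F)\le CsL$. For small $s$, these bounds and (\ref{lsc}) give the second property.

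Since $U_q\supset M$, we have $T^q=T_*$. The third property is clear. The fourth holds because both $F$ and the radii depend locally on $T$.
\end{proof}

\begin{lem}\label{interp}
Fix $k$ and $L$. There are $\de_*>0$ and a nondecreasing function $\theta$, with $\theta(\de)\to0$ as $\de\to0$, such that the following holds. Suppose
\begin{itemize}
\item $X$ is a locally finite simplicial complex of dimension at most $k$,
\item $f$ assigns a cycle of mass at most $L$ to each vertex,
\item the values at the vertices of each simplex $\sigma$ have flat diameter $\de_\sigma\le\de_*$.
\end{itemize}
Then $f$ has a continuous extension to $X$ with these properties.
\begin{enumerate}
\item On $\sigma$, the oscillation of $f$ is at most $\theta(\de_\sigma)$, and its mass exceeds the largest mass at a vertex of $\sigma$ by at most $\theta(\de_\sigma)$.
\item The varifold of $f(x)$, and hence $\no{f(x)}$, is continuous in $x$.
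\item If $X$ is finite and $G=\Z/v\Z$, then for each $\e>0$ there is $B<\infty$ such that every $f(x)$ is the reduction of an integral current $S$ in $M$ with
\[
\ms(\pd S)\le B,\qquad\no{S}\le\no{f(x)}+e,\qquad e(M)\le\e,
\]
for some measure $e$.
\end{enumerate}
Suppose in addition that $X$ is finite, and that the data on a subcomplex $X_0$ are reductions of integral data satisfying the hypotheses. Then $f|_{X_0}$ can be taken to be the reduction of an integral extension satisfying \textup{(1)} and \textup{(2)}. In this case we read \textup{(1)} with the largest diameter and the largest mass among all the data.
\end{lem}
\begin{proof}
Within a simplex $\sigma$, write $o(1)$ for a quantity bounded by a function of $\de_\sigma$ that tends to $0$ and depends only on $M,G,k,L$.

\emph{Step 1.} We subdivide $X$ and extend $f$ to the new vertices. We arrange that the new values obey (1). We also arrange that, for each small simplex in a $j$-simplex $\sigma$, the values at its vertices agree outside $j$ balls of radius $o(1)$.

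Suppose this has been done on $\pd\sigma$. Apply Lemma \ref{cone}, with $\eta=o(1)$, to the values on $\pd\sigma$. View $\sigma$ as $\pd\sigma\times[0,q]$ with a cone attached along $\pd\sigma\times\{q\}$. Assign $f(y)^i$ to the vertex $(y,i)$, and assign the common last value to the apex. Triangulate without adding vertices. For a small simplex, the $j-1$ old balls grow by $\eta$, and one new ball appears. This completes the induction.

\emph{Step 2.} We extend over the small simplices $\tau$, again by induction on dimension. The inductive claim is that the values on $\tau$ agree outside a bounded number of balls of radius $o(1)$.

Thus the values on $\pd\tau$ agree outside $a$ geodesic balls of radius $r=o(1)$, where $a$ is bounded in terms of $k$. Put $\kappa=r^{-1/(2a+2)}$. Whenever the $\kappa$-dilates of two balls meet, replace the two balls by the $3\kappa$-dilate of the larger one. This ends with balls whose $\kappa$-dilates are disjoint and have radii at most $3^a\sqrt r$.

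For one of the resulting balls, of radius $u_0$, choose a smooth function $h$ such that
\begin{itemize}
\item $h=0$ on $[0,u_0]$, and $h(u)=u$ for $u\ge\kappa u_0$,
\item $h(u)\le u$, and $0<h'(u)\le1+2/\kappa$ for $u>u_0$.
\end{itemize}
In each dilated ball, let $\psi_t$ move the point at distance $u$ from the center radially to distance $(1-t)u+th(u)$. Let $\psi_t$ be the identity elsewhere. These maps are smooth and $(1+o(1))$-Lipschitz, and they move points by $o(1)$.

The map $\psi_1$ collapses the balls to points, so $\psi_{1\#}f(x)$ does not depend on $x\in\pd\tau$. Therefore $(x,t)\mapsto\psi_{t\#}f(x)$ extends $f$ over the cone $\tau$. The inductive claim and (1) follow.

Each $\psi_t$ is injective on the set where its differential is nonzero. So the varifold of $\psi_{t\#}f(x)$ is the image of the varifold of $f(x)$. This gives (2).

\emph{Step 3.} If $X$ is finite, every value has the form $\psi_\#T$. Here $T$ belongs to a finite list, and $\psi$ is a composition of at most $k$ of the maps above. It is $2$-Lipschitz if $\de_*$ is small. Apply Lemma \ref{young} to each $T$ on the list and push forward. By the injectivity just noted, $\psi_\#S^\circ$ is a representative of $\psi_\#T$. This proves (3).

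For the last assertion, perform both steps on $X_0$ over $\Z$. The reductions satisfy all the inductive claims, so we can continue mod $v$ on the remaining simplices.
\end{proof}

\begin{lem}\label{approx}
Given $k,L,\eta$, there is $\de>0$ with the following property. Suppose
\begin{itemize}
\item $(X,X_0)$ is a compact polyhedral pair of dimension at most $k$,
\item $g:X\to\{\ms\le L\}$ is a map whose restriction to $X_0$ is continuous,
\item every point of $X$ has a neighborhood on which $g$ oscillates by less than $\de$.
\end{itemize}
Then there is a continuous map $f$, equal to $g$ on $X_0$, with $\F(f-g)<\eta$ and $\ms(f)\le\sup\ms(g)+\eta$.
\end{lem}
\begin{proof}
Let $t$ be a Lebesgue number for these neighborhoods. Triangulate $X\setminus X_0$ locally finitely, by simplices of diameter less than $t/4$ whose diameters tend to $0$ near $X_0$. To a vertex within $t/4$ of $X_0$, assign the value of $g$ at a nearest point of $X_0$. To any other vertex $y$, assign $g(y)$.

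Then $\de_\sigma\le\de$ for all $\sigma$, and $\de_\sigma\to0$ as $\sigma$ approaches $X_0$. Apply Lemma \ref{interp}. Its property (1) gives the estimates and the continuity at $X_0$.
\end{proof}

Applying this lemma on $X\times[0,1]$ shows that uniformly close families are homotopic, with a small increase of mass. The homotopy can be kept fixed on a subpolyhedron where they agree.

\subsection{Lifting cycles of small density}
\begin{defn}
For a measure $\mu$ and $\Lambda,\de>0$, the \emph{dense set} is
\[
\Bad_\Lambda(\mu,\de)=\{y\in M:\mu(\bar B_r(y))\ge\Lambda r^d\text{ for some }r\ge\de\}.
\]
\end{defn}
The condition $y\in\Bad_\Lambda(\mu,\de)$ is closed in the pair $(\mu,y)$. Hence $\mu(\Bad_\Lambda(\mu,\de))$ is an upper semicontinuous function of $\mu$.

\begin{lem}\label{lift}
There are $c_1,s_0>0$ with the following property. Suppose
\begin{itemize}
\item $\Lambda\le c_1v$ and $0<\de\le s_0$,
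\item $S$ is an integral $d$-current in $M$ with $\rho(\pd S)=0$,
\item $\no{S}\le\mu+e$, where $\mu(M)\le\Lambda$ and $e(M)\le\Lambda$.
\end{itemize}
Then there is an integral cycle $A$ in $M$ with
\[
\ms(A-S)\le C\big(\mu(\Bad_\Lambda(\mu,\de))+e(M)+\de\,\ms(\pd S)\big).
\]
\end{lem}
\begin{proof}
Let $\Omega$ be the set of points of $M$ in neither $\Bad_\Lambda(\mu,\de)$ nor $\Bad_\Lambda(e,\de)$.

A point of $\Bad_\Lambda(e,\de)\setminus\Bad_\Lambda(\mu,\de)$ is the center of a ball with
$\mu(\bar B_{5r})\le5^d\Lambda r^d\le5^de(\bar B_r)$. By the Vitali covering lemma,
\begin{equation}\label{omega}
\no{S}(M\setminus\Omega)\le\mu(\Bad_\Lambda(\mu,\de))+(5^d+1)e(M).
\end{equation}
If $\Omega$ is empty, take $A=0$. Otherwise let $u=\operatorname{dist}(\cdot,\Omega)$.

Write $\pd S=vY$ and $s_j=2^{-j}s_0$, and choose $J$ with $\de\le s_J<2\de$. For $0\le j\le J$, use Lemma \ref{centers} to choose a deformation $P_j,H_j$ at scale $s_j$ for which (\ref{ff}) holds without expectations for $S$ and $Y$. Put $S_j=P_jS$. Then
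\[
S=S_j+\pd H_jS+vH_jY,\qquad\pd S_j=vP_jY.
\]
For $j<J$, subtract consecutive identities and apply a further deformation $P'$ at scale $s_{j+1}$, chosen in the same way for $H_{j+1}S-H_jS$. It fixes $S_j$ and $S_{j+1}$. So
\begin{equation}\label{step}
S_j-S_{j+1}=\pd Q_j+vW_j,
\end{equation}
where $Q_j=P'(H_{j+1}S-H_jS)$ and $W_j=P'(H_{j+1}Y-H_jY)$ are cellular. Identity (\ref{step}) also holds for $j=J$ if we put $S_{J+1}=S$, $Q_J=-H_JS$ and $W_J=-H_JY$.

There is $\lambda=\lambda(N)\ge1$ such that, for every Borel set $E$ and $j\le J$,
\begin{equation}\label{loc}
\no{S_j}(E)+s_j^{-1}\no{Q_j}(E)\le C\no{S}(B_{\lambda s_j}(E)).
\end{equation}

Let $j<J$. By (\ref{loc}) and the definition of $\Omega$, the coefficients of $S_j-S_{j+1}-\pd Q_j$ on cells meeting $\{u\le4\lambda s_j\}$ are at most $C\Lambda$ in absolute value. They are also divisible by $v$. So, if $c_1$ is small, $W_j=0$ on this set. Similarly, the coefficients of $\pd S_0$ are divisible by $v$ and at most $Cs_0^{-d}\Lambda$ in absolute value, so $S_0$ is a cycle.

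Choose $t_j\in(3\lambda s_j,4\lambda s_j)$ such that the slice $R_j=\langle Q_j,u,t_j\rangle$ satisfies
\[
\ms(R_j)\le C\no{S}(\{2\lambda s_j<u<5\lambda s_j\}).
\]
This is possible by (\ref{loc}). The sets $G_j=\{u<t_j\}$ decrease with $j$. Define the integral cycle
\[
A'=S_0-\sum_{j=0}^J\pd(Q_j\res G_j).
\]
By (\ref{step}), and since $W_j\res G_j=0$ for $j<J$, the sum telescopes:
\[
A'=S\res G_J+S_0\res G_0^c+\sum_{j<J}S_{j+1}\res(G_j\setminus G_{j+1})+vW_J\res G_J-\sum_{j\le J}R_j.
\]
By (\ref{loc}), the $j$-th term in either sum has mass at most $C\no{S}(\{\lambda s_j<u<5\lambda s_j\})$. These layers have bounded overlap and miss $\Omega$. The chains $S\res G_J^c$ and $S_0\res G_0^c$ have mass at most $C\no{S}(\{u>0\})$. Finally, $\ms(vW_J)\le C\de\,\ms(\pd S)$. Therefore
\[
\ms(A'-S)\le C\no{S}(M\setminus\Omega)+C\de\,\ms(\pd S).
\]
We fix $s_0$ so small that $A'$ lies in the domain of $\pi$. Then $A=\pi_\#A'$ has the required property, by (\ref{omega}).
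\end{proof}

Lifts of small density are nearly unique.

\begin{lem}\label{unique}
Given $v$ and $\eta>0$, there is $s\in(0,1)$ with the following property. If an integral cycle $D$ in $M$ satisfies
\[
\F(\rho D)\le s,\qquad\no{D}(B_r(y))\le\tfrac12v\omega_dr^d\quad\text{for all }y\in M,\ r\ge s,
\]
then $\F(D)<\eta$.
\end{lem}
\begin{proof}
Otherwise there are counterexamples $D_i$ with $s\to0$. Their masses are bounded, so a subsequence converges to a cycle $D\ne0$. The limit obeys the density bound at all scales, so its multiplicity is at most $v/2$. But $\rho D=0$, and therefore $D=0$. This is a contradiction.
\end{proof}

\subsection{A priori density bounds for families}
For $y\in M$ and $0<r\le1$, define a smooth tangent vector field on $M$ by
\[
V_{y,r}(z)=-(q^{-d}+q^{1-d})(z-y)^\top,\qquad q=q_{y,r}(z)=(|z-y|^2+r^2)^{1/2}.
\]
Here $\top$ is the projection onto the tangent space of $M$ at $z$.

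\begin{lem}\label{field}
There are $C_0\ge1$ and $c_0\in(0,1)$ such that, for every $d$-plane $\xi$ tangent to $M$,
\[
\dv_\xi V_{y,r}\le C_0-c_0r^{-d}\mathbf 1_{B_{2r}(y)}.
\]
Moreover, $|V_{y,r}|+|\nabla V_{y,r}|\le Cq^{-d}$.
\end{lem}
\begin{proof}
Let $\varphi(q)=q^{-d}+q^{1-d}$. Since $\varphi'<0$,
\[
\dv_\xi\big(\varphi\,(z-y)\big)\ge d\varphi+\varphi'\,\frac{q^2-r^2}{q}\ge d\,r^2q^{-d-2}+q^{1-d}.
\]
The normal component of $z-y$ has length at most $C|z-y|^2$. It contributes to the divergence only through the second fundamental form of $M$. Its contribution is therefore at most $Cq^{2-d}\le q^{1-d}+C_0$, because $q$ is bounded above.

This proves the first claim with $c_0=5^{-(d+2)/2}$. The second follows by differentiating.
\end{proof}

The bound on the divergence does not involve $\xi$. This lets us follow a measure that dominates a cycle, instead of the cycle itself. The next lemma is the main step of the paper.

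\begin{lem}\label{deform}
Put $C_1=16C_0/c_0$. Suppose
\begin{itemize}
\item $L>0$, $\Lambda=C_1L$, and $\e,\de_0\in(0,1)$,
\item $x\mapsto\mu_x$ is a continuous family of measures of mass at most $L$, defined on a compact polyhedron $X$.
\end{itemize}
Then there are
\begin{itemize}
\item numbers $\de_0\ge\de_1\ge\dots\ge\de_m>0$,
\item diffeomorphisms $\phi_{x,t}$ of $M$ for $t\in[0,m]$, depending continuously on $(x,t)$ in $C^1$, with $\phi_{x,0}=\mathrm{id}$,
\item continuous families of measures $\mu_{x,j}$ for $0\le j\le m$, with $\mu_{x,0}=\mu_x$ and $\mu_{x,j}(M)\le\mu_x(M)$,
\end{itemize}
with the following properties. We write $\phi_x^{ij}=\phi_{x,j}\circ\phi_{x,i}^{-1}$ for $i\le j$, and $Z$ denotes a rectifiable $d$-chain.
\begin{enumerate}
\item If $\no{Z}\le\mu_x$, then $\ms((\phi_{x,t})_\#Z)\le\mu_x(M)$ for all $t$.
\item If $\no{Z}\le\mu_{x,i}+e$, then $\no{(\phi_x^{ij})_\#Z}\le\mu_{x,j}+e'$ with $e'(M)\le3e(M)$.
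\item The Jacobians of $\phi_x^{ij}$ on planes of dimension $d$ and $d+1$ are at most $3$. The Jacobian of $\phi_{x,j}$ on planes of dimension $d-1$ is at most $\de_0/\de_j$.
\item For each $x$ there is $j$ such that $\mu_{x,j}(\Bad_\Lambda(\mu_{x,j},\de_j))<\e$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Step 1: the field for one measure.} Fix $\de\in(0,1)$ and a measure $\mu$ of mass at most $L$. Put $\ell=1+\log(1/\de)$ and $\Bad=\Bad_\Lambda(\mu,\de)$.

For $y\in\Bad$, let $r(y)$ be the largest radius with $\mu(\bar B_r(y))\ge\Lambda r^d$. Then $\de\le r(y)\le1$. Choose finitely many disjoint balls $\bar B_{r_i}(y_i)$, with $r_i=r(y_i)$, whose $5$-dilates cover $\Bad$. Let $\chi_i$ be a continuous function with values in $[0,1]$, equal to $1$ on the $i$-th ball and supported in its $\frac32$-dilate. Put
\[
w=\sum_ir_i^d,\qquad V=\sum_ir_i^d\,V_{y_i,r_i},\qquad\gamma=\sum_i\chi_i.
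\]
Maximality of the radii and disjointness of the balls give
\begin{equation}\label{w}
\mu(\Bad)\le5^d\Lambda w,\qquad\Lambda w\le L,\qquad\int\gamma\,d\mu\ge\Lambda w.
\end{equation}
Lemma \ref{field} gives, for every $d$-plane $\xi$ tangent to $M$ at $z'$,
\begin{equation}\label{div}
\dv_\xi V(z')\le C_0w-c_0\gamma(z)\qquad\text{whenever }|z-z'|\le\de/2.
\end{equation}
We claim that also
\begin{equation}\label{log}
|V|,\ |\nabla V|,\ \gamma\ \le\ C_2\ell.
\end{equation}
Fix $z$ and $R$, and consider the indices $i$ with $q_{y_i,r_i}(z)\le R$. If $i_1$ is one of them, all the corresponding balls lie in $\bar B_{3R}(y_{i_1})$. Since $3R>r(y_{i_1})$, that ball has measure less than $\Lambda(3R)^d$. So the sum of $r_i^d$ over these indices is at most $(3R)^d$.

All the numbers $q_{y_i,r_i}(z)$ lie in $[\de,C]$. Summing over dyadic $R$ gives
\[
\sum_ir_i^d\,q_{y_i,r_i}(z)^{-d}\le C\ell.
\]
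Up to a constant, this sum dominates each quantity in (\ref{log}). The claim follows.

\emph{Step 2: the field for a family.} Let $\mu_x$ be a continuous family of measures of mass at most $L$. The set
\[
X_\e=\{x:\mu_x(\Bad_\Lambda(\mu_x,\de))\ge\e\}
\]
is closed. For $x\in X_\e$, take the triple $(w,V,\gamma)$ of Step 1. Use it on a neighborhood of $x$ in which $\int\gamma\,d\mu_{x'}>\Lambda w/2$. On $X\setminus X_\e$, use the zero triple.

Combine finitely many of these triples by a partition of unity. We get triples $(w_x,V_x,\gamma_x)$, continuous in $x$, that satisfy (\ref{div}), (\ref{log}) and
\begin{equation}\label{fam}
\Lambda w_x\le L,\qquad\int\gamma_x\,d\mu_x\ge\tfrac12\Lambda w_x,\qquad\Lambda w_x\ge5^{-d}\e\ \text{ for }x\in X_\e.
\end{equation}

\emph{Step 3: one time step.} Suppose $C_2\ell\tau\le\de/2$. Let $\phi$ be the flow of $V_x$ for time $\tau$, and drop $x$ from the notation. Points move by at most $\de/2$. By (\ref{div}), the Jacobian of $\phi$ on any $d$-plane at $z$ is at most $\exp(\tau(C_0w-c_0\gamma(z)))$. Define
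\[
\mu^+=\phi_\#\big(\exp(\tau(C_0w-c_0\gamma))\,\mu\big).
\]
This measure is continuous in $x$. If $\no{Z}\le\mu$, then $\no{\phi_\#Z}\le\mu^+$.

Both $\tau C_0w$ and $\tau c_0\gamma$ lie in $[0,1]$. On that interval, $\exp(u)\le1+2u$ and $\exp(-u)\le1-u/2$. So (\ref{fam}) and the choice of $C_1$ give
\begin{equation}\label{drop}
\mu^+(M)\le\mu(M)+2\tau C_0wL-\tfrac14\tau c_0\Lambda w=\mu(M)-\tfrac18\tau c_0\Lambda w.
\end{equation}
The same estimates hold for all times shorter than $\tau$.

\emph{Step 4: iteration.} Fix a total time $t_*>8\cdot5^dL/(c_0\e)$. For a large integer $m$, put
\[
\tau=t_*/m,\qquad\ell_0=1+\log(1/\de_0),\qquad\ell_j=\ell_0(1+dC_2\tau)^j,\qquad\de_j=\exp(1-\ell_j).
\]
For $j\le m$ we have $\ell_j\le\ell_0\exp(dC_2t_*)$, a bound independent of $m$. So we can choose $m$ such that $C_2\ell_j\tau\le\de_j/2$ for all $j\le m$.

For $j=0,\dots,m-1$, apply Steps 2 and 3 to $\mu_{x,j}$ at scale $\de_j$. Call the resulting measures $\mu_{x,j+1}$ and the resulting weights $w_{x,j}$. Concatenate the flows to obtain $\phi_{x,t}$. Property (1) follows from (\ref{drop}).

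Summing (\ref{drop}) gives
\begin{equation}\label{total}
\sum_j\tau w_{x,j}\le\frac{8L}{c_0\Lambda}=\frac1{2C_0}.
\end{equation}
Hence any product of the Jacobian bounds in Step 3 is at most $\exp(1/2)$. This proves (2) and the bound on $d$-planes in (3).

The divergence on a $(d+1)$-plane is $\frac{d+1}d$ times the average of the divergences on the $d$-planes in it. So the Jacobians on $(d+1)$-planes are at most $\exp(1)$. By (\ref{log}), the Jacobian of $\phi_{x,j}$ on $(d-1)$-planes is at most
\[
\exp\Big(dC_2\tau\sum_{i<j}\ell_i\Big)=\exp(\ell_j-\ell_0)=\de_0/\de_j.
\]

Finally, if (4) failed at $x$, then (\ref{fam}) would give $\sum_j\tau w_{x,j}\ge5^{-d}\e t_*/\Lambda$. This contradicts (\ref{total}) and the choice of $t_*$.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{width} and Corollary \ref{flow}}
\subsection{Proof of Theorem \ref{main}}
Put $\Lambda=C_1L$. Choose $C_M$ so that $v\ge C_ML$ implies
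\begin{equation}\label{const}
\Lambda\le c_1v,\qquad2(2^d+1)\Lambda\le\tfrac12v\omega_d.
\end{equation}
Let $k\ge0$, and consider a pair of families
\[
\Phi:D^k\to\Zc_L(\Z/v\Z),\qquad\Psi:\pd D^k\to\Zc_L(\Z),\qquad\rho\Psi=\Phi|_{\pd D^k}.
\]
It suffices to deform this pair, through such pairs, until $\Psi$ extends to a lift of $\Phi$ in $\Zc_L(\Z)$. This is the usual criterion for a weak homotopy equivalence.

\emph{Step 1: preparation.} Restrict the pair to the vertices of a fine triangulation, and extend by Lemma \ref{interp}. The new pair is uniformly close to the old one, and its mass is still bounded away from $L$. The two pairs are homotopic below $L$: apply Lemma \ref{approx} first on $\pd D^k\times[0,1]$ over $\Z$, and then on $D^k\times[0,1]$ mod $v$.

So we may assume that $\no{\Phi(x)}$ and $\no{\Psi(x)}$ are continuous, that $\Phi$ has property (3) of Lemma \ref{interp}, and that all masses are at most some $L_1<L$.

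After reparametrizing, $\Phi$ is constant along the radial segments of a collar of $\pd D^k$. Put $\mu_x=\no{\Phi(x)}$ outside the collar. On the collar, interpolate linearly between $\no{\Phi}$ and $\no{\Psi}$. Then $\mu_x$ is continuous and
\[
\mu_x(M)\le L_1,\qquad\no{\Phi(x)}\le\mu_x,\qquad\no{\Psi(x)}\le\mu_x\ \text{ for }x\in\pd D^k.
\]

\emph{Step 2: the flow.} We choose constants in the following order.
\begin{itemize}
\item $\eta>0$ is small, as specified in Step 5.
\item $s$ is given by Lemma \ref{unique} for this $\eta$.
\item $\e\in(0,1)$ satisfies $C_3\e\le\min\{\eta,\,s/4,\,\Lambda s^d\}$, where $C_3\ge3$ is the constant of Step 3.
\item $B\ge1$ is given by Lemma \ref{interp}(3) for this $\e$.
\item $\de_0=\min\{s,s_0,\e/B\}$.
\end{itemize}
Apply Lemma \ref{deform} to $\mu_x$. Put
\[
\Phi_t(x)=(\phi_{x,t})_\#\Phi(x),\qquad\Psi_t(x)=(\phi_{x,t})_\#\Psi(x).
\]
This is a homotopy of pairs with mass at most $L_1$.

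Call $j$ \emph{good for $x$} if the inequality in Lemma \ref{deform}(4) holds. For fixed $j$, this is an open condition on $x$. Let $j(x)$ be the first good index.

\emph{Step 3: approximate lifts.} We construct integral cycles $A_{x,j}$, for $j\ge j(x)$, such that
\begin{equation}\label{A}
\no{A_{x,j}}\le\mu_{x,j}+e,\qquad e(M)\le C_3\e,\qquad\ms(\rho A_{x,j}-\Phi_j(x))\le C_3\e,
\end{equation}
where the measure $e$ depends on $x$ and $j$.

For $x\in\pd D^k$, take $A_{x,j}=\Psi_j(x)$.

For an interior point $x$, let $i=j(x)$. Take the current given by Lemma \ref{interp}(3) for $\Phi(x)$, and push it forward by $\phi_{x,i}$. By Lemma \ref{deform}, the result $S$ satisfies
\[
\rho S=\Phi_i(x),\qquad\no{S}\le\mu_{x,i}+e,\qquad e(M)\le3\e,\qquad\de_i\,\ms(\pd S)\le\de_0B\le\e.
\]
Since $i$ is good for $x$, Lemma \ref{lift} gives an integral cycle $A$ with $\ms(A-S)\le C\e$. Put $A_{x,j}=(\phi_x^{ij})_\#A$. Then (\ref{A}) follows from Lemma \ref{deform}(2) and (3), with $C_3$ depending only on $M$ and $d$.

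\emph{Step 4: the lifts are almost continuous.} Suppose that $j$ is good for $x$. We claim that
\begin{equation}\label{dens}
\no{A_{x,j}}(B_r(y))\le(2^d+1)\Lambda r^d\qquad\text{for all }y\in M,\ r\ge s.
\end{equation}
If $\mu_{x,j}(\bar B_r(y))\ge2^d\Lambda r^d$, then every point of $M\cap\bar B_r(y)$ belongs to $\Bad_\Lambda(\mu_{x,j},\de_j)$, as witnessed by the radius $2r$. That set would then have measure at least $2^d\Lambda s^d>\e$, which is impossible. Together with (\ref{A}) and $C_3\e\le\Lambda s^d$, this proves (\ref{dens}).

Now fix $x$ and put $j=j(x)$. For $x'$ near $x$, the index $j$ is also good for $x'$. So $A_{x',j}$ is defined and satisfies (\ref{dens}). Let $D=A_{x',j}-A_{x,j}$. By (\ref{const}), it satisfies the density bound of Lemma \ref{unique}. Moreover, for $x'$ near $x$,
\[
\F(\rho D)\le2C_3\e+\F(\Phi_j(x')-\Phi_j(x))\le s.
\]
Hence $\F(D)<\eta$.

Put $g(x)=A_{x,m}$. Then
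\[
g(x')-g(x)=(\phi_{x'}^{jm})_\#D+\big((\phi_{x'}^{jm})_\#A_{x,j}-(\phi_x^{jm})_\#A_{x,j}\big).
\]
The first term has flat norm at most $3\eta$, by Lemma \ref{deform}(3). The second tends to $0$ as $x'\to x$. So $g$ oscillates by less than $8\eta$ on a neighborhood of every point.

\emph{Step 5: conclusion.} We have
\[
g=\Psi_m\ \text{on }\pd D^k,\qquad\ms(g)\le L_1+\eta,\qquad\F(\rho g-\Phi_m)\le\eta.
\]
Lemma \ref{approx} over $\Z$ gives a continuous extension $\tilde\Psi$ of $\Psi_m$ to $D^k$. As $\eta\to0$, it satisfies
\[
\ms(\tilde\Psi)\le L_1+o(1),\qquad\F(\rho\tilde\Psi-\Phi_m)=o(1).
\]
Lemma \ref{approx} mod $v$ then gives a homotopy from $\Phi_m$ to $\rho\tilde\Psi$, fixed on $\pd D^k$, with mass at most $L_1+o(1)$.

These $o(1)$ terms depend only on $M,v,k,L$ and $\eta$. So $\eta$ can be chosen at the start of Step 2 to keep all masses bounded away from $L$. This proves the theorem.\qed

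\subsection{Proof of Theorem \ref{width}}
Let $H=H_{d+k}(M,\Z)$. For $L>0$, put
\[
H_L=\{\beta\in H:W_\Z(\beta)<L\}.
\]
This is the image of $\pi_k(\Zc_L(\Z),0)$, so it is a subgroup of $H$.

By Theorem \ref{main}, if $v\ge C_ML$, the mod $v$ classes of width less than $L$ are exactly the reductions of the classes in $H_L$. Taking $L=v/C_M$ proves (4). The kernel of reduction on $H$ is $vH$, so
\begin{equation}\label{crit}
W_v(\alpha)<L\iff\alpha\in H_L+vH\qquad(v\ge C_ML).
\end{equation}
In each remaining part, the assertion is immediate from the upper bound if the number $L$ chosen below is $0$.

For (1), let $L$ be the infimum in the statement. Reducing families shows that $W_v(\alpha)\le L\le W_\Z(\alpha)$. Since $\alpha\notin H_L+vH$, (\ref{crit}) gives $W_v(\alpha)\ge L$.

For (2), let $L=W_\Z(\alpha)$. Then $\alpha$ is nonzero in the finitely generated abelian group $H/H_L$. So in that group it is not divisible by some prime power $q$, and hence not by any multiple of $q$. Now apply (\ref{crit}). The formula for $W_\Z(\alpha)$ follows on taking $v$ to be a high power of $q$.

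For (3), let $L=\inf_nW_\Z(n\alpha)$. If $p$ does not divide $n$, then $\alpha$ is congruent mod $pH$ to a multiple of $n\alpha$. Since the sets $H_{L'}$ are subgroups, $W_p(\alpha)\le W_\Z(n\alpha)$. Thus $\limsup W_p(\alpha)\le L$.

On the other hand, $\alpha$ has infinite order in $H/H_L$. So it is divisible there by only finitely many primes. By (\ref{crit}), $W_p(\alpha)\ge L$ for all large $p$.\qed

\subsection{Proof of Corollary \ref{flow}}
In $\R^N$, the flow $\mu_t$ is a Brakke flow with a bounded forcing term. Apply Huisken's monotonicity formula \cite{Hu}, in the form valid for such flows \cite{Wh}, on the interval $[\max\{0,t-1\},t]$. It gives $\Lambda=C\Theta$ such that
\[
\mu_t(M)\le\Lambda,\qquad\mu_t(\bar B_r(y))<\Lambda r^d\quad\text{for all }t,y,r.
\]
Choose $C_M'$ so that $\Lambda\le c_1v$ and $2\Lambda\le\frac12v\omega_d$.

Let $S_t^\circ$ be a representative of $T_t$. It is unique, because the multiplicities are less than $v/2$. Given a small $\e$, let $S$ be as in Lemma \ref{young}. Apply Lemma \ref{lift} with $\mu=\mu_t$, with $e=\no{S-S_t^\circ}$, and with $\de$ so small that $\de\,\ms(\pd S)\le\e$. The dense set is empty, so we obtain an integral cycle within $C\e$ of $S_t^\circ$ in mass.

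Letting $\e\to0$ shows that $\pd S_t^\circ=0$. Continuity in $t$ follows from Lemma \ref{unique}, applied to $S_{t'}^\circ-S_t^\circ$.\qed

\begin{rem}
The same argument applies to an area-minimizing cycle mod $v$, whose density ratios are at most a constant times its mass. For a fixed metric, this reproves the integrality theorem of \cite{L1} without the regularity theory of \cite{DHMS}.
\end{rem}

\section{Proof of Theorem \ref{sharp}}
\subsection{The linear threshold}
Let $k=\dim M-d$. Choose an integral family $\Phi$ on $S^k$ with $[\Phi]=[M]$ and $\sup\ms(\Phi)<L/v$. The family $x\mapsto v\Phi(x)$ lies below $L$ and sweeps out $v[M]\ne0$. Its reduction is identically zero. So $\rho$ is not injective on $\pi_k$.\qed

\subsection{Divisibility}
Regard $S^3$ as the equator of $S^4$. The embedded sphere
\[
\Sigma=\{([x],x):x\in S^3\}\subset\mathbb{RP}^3\times S^4
\]
represents $2\alpha$, for a suitable orientation.

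Consider the projection $M\to\mathbb{RP}^3\subset\mathbb{RP}^4$. It sends $\alpha$ to the nonzero element $\beta$ of $H_3(\mathbb{RP}^4,\Z)\cong\Z/2\Z$. Its restriction to $\Sigma$ lifts to the inclusion $S^3\subset S^4$, so that restriction is null-homotopic. Hence the projection is homotopic to a smooth map $f$ that is constant on $\Sigma$.

Fix metrics $g_0$ on $M$ and $g'$ on $\mathbb{RP}^4$, and put $g_t=f^*g'+t^2g_0$. The map $f$ is $1$-Lipschitz for $g_t$. So the width of $\alpha$ in $g_t$ is at least the width of $\beta$ in $g'$. The latter is positive, because families of small mass are null-homotopic by Lemma \ref{approx}.

On $\Sigma$ we have $g_t=t^2g_0$. So $W_\Z(2\alpha)=O(t^d)$ in the metric $g_t$. For odd $v$, the class $\alpha$ is congruent mod $v$ to a multiple of $2\alpha$. Therefore $W_v(\alpha)\le W_\Z(2\alpha)=O(t^d)$, uniformly in $v$. Taking $t$ small proves the claim.\qed

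\end{document}
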